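\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Rdef}{R^{\mathrm{def}}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\qcd}{\mathbb{Q}\mathrm{cd}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
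\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The range of periodicity for crystallographic groups]
{The range of periodicity in the deformation $K$--theory of
crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramras proved that the deformation $K$--theory of a virtually $\Z^k$ group is
$2$--periodic above degree $k-2$. He conjectured that for the fundamental group
of a closed flat manifold it agrees with the $K$--theory of the manifold above
the rational cohomological dimension minus two. We determine the optimal range
of periodicity for every virtually $\Z^k$ group, in terms of an explicit finite
chain complex, and show that the Atiyah--Segal map to equivariant $K$--theory is
an isomorphism in the same range.

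It follows that the conjecture holds for orientable flat manifolds, for all flat
manifolds of dimension at most four, and in general after inverting the order of
the holonomy group. It fails in every dimension greater than four. Moreover,
there are flat manifolds with the rational cohomology of a circle for which
periodicity begins arbitrarily late.
\end{abstract}

\maketitle

\section{Introduction}

The deformation $K$--theory spectrum $\K(\Gamma)$ of a finitely generated group
$\Gamma$ is assembled from the representation spaces $\Hom(\Gamma,U(n))$. It is
a module over $\ku$, so its homotopy groups carry Lawson's Bott maps
\[
\beta_m\colon \K_m(\Gamma)\longrightarrow \K_{m+2}(\Gamma),\qquad m\in\Z .
\]
The cofiber of the Bott map is the deformation representation ring
$\Rdef(\Gamma)$ \cite{L2}. We call an integer $r$ a \emph{bound} for a sequence
of maps $(f_m)$ if $f_m$ is bijective for $m>r-2$ and injective for $m=r-2$. The
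main theorem of Ramras \cite{R1} says that $k$ is a bound for $\beta$ when
$\Gamma$ is virtually $\Z^k$. That article also makes the following conjecture,
in which $\qcd(\Gamma)$ is the largest $j$ with $H^j(\Gamma;\Q)\neq0$.

\begin{conjecture}[Ramras]\label{conj}
If $\Gamma$ is the fundamental group of a closed flat manifold $M$, then
$\K_m(\Gamma)\cong K^{-m}(M)$ for all $m>\qcd(\Gamma)-2$.
\end{conjecture}

Here we find the least bound, identify the periodic groups, and settle the
conjecture. Let $A\cong\Z^k$ be a normal subgroup of finite index $q$ in
$\Gamma$, and put $Q=\Gamma/A$ and $V=A\otimes\R$. Then $\Gamma$ acts properly
on $V$ by affine maps. A family of representations over $S^m$ gives an
equivariant vector bundle over $V\times S^m$, and this leads to maps
\[
\alpha_m\colon \K_m(\Gamma)\longrightarrow K_\Gamma^{-m}(V)=K_Q^{-m}(V/A).
\]
If $\Gamma$ is torsion-free, the target is $K^{-m}(V/\Gamma)$ and $\alpha$ is
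the topological Atiyah--Segal map of \cite{R4}. In Section~\ref{ring} we
describe a complex $C(\Gamma)$ of finitely generated free abelian groups, in
degrees $0,\dots,k$. It is built from projective representations of subgroups of
$Q$.

\begin{theorem}[Sections \ref{ring} and \ref{period}]\label{main}
Let $\Gamma$ be virtually $\Z^k$.
\begin{enumerate}
\item There are isomorphisms $\Rdef_m(\Gamma)\cong H_m(C(\Gamma))$.
\item Let $d(\Gamma)\le k$ be the top degree in which $C(\Gamma)$ has non-zero
homology. Then $d(\Gamma)$ is the least bound for $\beta$, and also the least
bound for $\alpha$. In particular, $\K_m(\Gamma)\cong K_\Gamma^{-m}(V)$ for
$m>d(\Gamma)-2$.
\item With $(g)$ ranging over the conjugacy classes of elements of finite order,
and $Z_\Gamma(g)$ denoting the centralizer,
\[
\Rdef_m(\Gamma)[1/q]\cong\bigoplus_{(g)}H^m\big(Z_\Gamma(g);\Z[1/q]\big).
\]
\end{enumerate}
\end{theorem}

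For crystallographic groups we always take $A$ to be the translation subgroup.

\begin{theorem}[Sections \ref{period}--\ref{examples}]\label{flat}
Let $M$ be a closed flat $k$--manifold with fundamental group $\Gamma$ and
holonomy group of order $q$.
\begin{enumerate}
\item The map $\alpha_m$ is bijective for $m>k-2$, and for $m>k-3$ if $M$ is
non-orientable. After inverting $q$, it is bijective for $m>\qcd(\Gamma)-2$.
\item If $\qcd(\Gamma)\ge k-1$ (for instance, if $M$ is orientable), or if
$k\le4$, then $d(\Gamma)=\qcd(\Gamma)$ and Conjecture~\ref{conj} holds for $M$.
\item For every $k\ge5$ there is an $M$ for which Conjecture~\ref{conj} fails,
even as a statement about abstract groups.
\end{enumerate}
\end{theorem}

The counterexamples come from the groups
\[
G_n=\big\la s_1,\dots,s_n \ \big|\ s_is_{i+1}s_i^{-1}=s_{i+1}^{-1},\
[s_i,s_j]=1\text{ for }|i-j|\ge2\big\ra ,
\]
which are the fundamental groups of the flat $n$--manifolds of Lee and Szczarba
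\cite{LS}.

\begin{theorem}[Section \ref{examples}]\label{Gn}
For $n\ge3$ we have $\qcd(G_n)=1$ and $d(G_n)=\lfloor (n-1)/2\rfloor$. Thus no
function of $\qcd$ is a bound for $\alpha$ or $\beta$ on the class of
torsion-free crystallographic groups.
\end{theorem}

For a given group, computing $d(\Gamma)$ is a finite problem. We do not have a
closed formula in general, but Proposition~\ref{top} decides when $d(\Gamma)$
equals $k$ or $k-1$ for crystallographic groups.

Conjecture~\ref{conj} was known for products of circles and Klein bottles
\cite{R2}. In \cite{R1}, periodicity in the conjectured range is established for
one family $\Z^k\rtimes\Z$, and a rational form of the conjecture in degrees
$m>k-2$ is announced. Baird and Ramras \cite{BR} showed that rational cohomology
obstructs surjectivity of $\alpha$ below the conjectured range. More recently,
Willett \cite{Wi} proved an Atiyah--Segal isomorphism for \emph{approximate}
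representations, and Bunke \cite{Bu} compared group completions of
representation spaces with $E$--theory. The map $\kappa$ of Section~\ref{back}
is a $KK$--theoretic version of Bunke's first comparison map. Willett also found
torsion classes in $K^0$ of the product of a torus and a Klein bottle that do
not come from flat bundles. That group has $\qcd=3$, so his example lies outside
the range of the conjecture.

Our method is to write each representation space as the realization of a
simplicial space indexed by a triangulation of the dual of $V$. This extends
Segal's model for connective $K$--homology \cite{Se}. The description of
$C^*(\Gamma)$ by matrix-valued functions goes back to Taylor \cite{Ta}. The
twisted equivariant $K$--theory of the dual torus, its cellular complex, and its
relation to the Baum--Connes map are familiar from band theory
\cite{FM,SSG,GKT}. The proof of Theorem~\ref{main}(3) follows the pattern of the
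equivariant Chern character \cite{Lu}.

\medskip
\noindent{\bf Organization:} Section~\ref{back} recalls deformation $K$--theory
and its map to $K$--homology. The simplicial model is constructed in
Section~\ref{spaces}. It is applied to $\Rdef$ in Section~\ref{ring} and to
$\alpha$ and $\beta$ in Section~\ref{period}. Section~\ref{low} treats flat
manifolds of dimension at most four, and Section~\ref{examples} treats the
groups $G_n$.

\section{Background on deformation $K$--theory}\label{back}

\subsection{The spectra}
Let $B$ be a separable unital $C^*$--algebra. For a finite pointed set $I$, let
$C_0(I)$ be the algebra of functions vanishing at the basepoint, and put
\[
\mathcal K_B(I)=\colim_N\,\Hom\big(C_0(I)\otimes B,M_N(\C)\big).
\]
These $*$--homomorphisms need not be unital, and they carry the topology of
pointwise convergence. A point of $\mathcal K_B(I)$ is a collection of mutually
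orthogonal finite-dimensional subspaces of $\C^\infty$, each with a
representation of $B$. So $\mathcal K_B$ is a special $\mathbf\Gamma$--space,
and we write $\K(B)$ for its spectrum. For $B=C^*(\Gamma)$ this is Lawson's
model of $\K(\Gamma)$ \cite[\S4]{L1}.

Let $\Rep(B)$ be the topological abelian monoid of unitary equivalence classes
of finite-dimensional unital representations, and $\Rdef(B)$ its spectrum. Let
$\cR(B)$ be the chain complex obtained by group completing the singular set of
$\Rep(B)$ in each degree. A discrete abelian monoid and its group completion
have equivalent classifying spaces, so $H_*\cR(B)=\Rdef_*(B)$. Both $\K$ and
$\cR$ are homotopy invariant, and take finite products of algebras to sums.

For finitely generated $\Gamma$, Lawson's cofiber sequence
$\Sigma^2\K(\Gamma)\to\K(\Gamma)\to\Rdef(\Gamma)$ \cite{L2} gives exact
sequences
\begin{equation}\label{lawson}
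0\longrightarrow\coker\beta_{j-2}\longrightarrow\Rdef_j(\Gamma)
\longrightarrow\ker\beta_{j-3}\longrightarrow0 .
\end{equation}
Hence $r$ is a bound for $\beta$ if and only if $\Rdef_j(\Gamma)=0$ for all
$j>r$.

A \emph{family} over a finite complex $W$ is a map $W\to\mathcal K_B(S^0)$. It
has a class in $\K(B)^0(W)$. By \cite[Theorems 1.1 and 7.3]{R3}, the group
$\K_m(\Gamma)$ is generated by the (reduced) classes of families over $S^m$.

\subsection{The map to $K$--homology}
Write $\KK(B,B')$ for the mapping spectra in the stable $\infty$--category whose
homotopy category is Kasparov's \cite{LN}. The functor $\KK(-,\C)$ is homotopy
invariant. It takes a pullback along a surjection with a completely positive
contractive section to a homotopy pushout.

Let $\mathbb K$ denote the compact operators. The singular $p$--simplices of
$\Hom(B,\mathbb K)$ are the homomorphisms $B\to C(\Delta^p,\mathbb K)$, so there
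is a natural map
\[
\mathrm{Sing}\Hom(B,\mathbb K)\longrightarrow
\big|\Omega^\infty\KK(B,C(\Delta^\bullet,\mathbb K))\big|
\simeq\Omega^\infty\KK(B,\C).
\]
Applying this to the algebras $C_0(I)\otimes B$ maps $\mathcal K_B$ to the
$\mathbf\Gamma$--space $I\mapsto\Omega^\infty(I\wedge\KK(B,\C))$. By adjunction
we get a natural map of spectra
\[
\kappa_B\colon\K(B)\longrightarrow\KK(B,\C).
\]
It sends a family over $W$ to the Kasparov class of the corresponding
homomorphism $B\to C(W,\mathbb K)$.

\begin{lemma}\label{kappa}
\begin{enumerate}
\item If $B$ is finite-dimensional, the cofiber of $\kappa_B$ has no homotopy
above degree $-2$.
\item For $B=C^*(\Gamma)$, the map $\kappa_B$ carries $\beta$ to the Bott
periodicity isomorphism on homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $B=M_n(\C)$. A family then has the form $E\otimes\C^n$ for
a vector bundle $E$, and $\kappa_B$ sends it to $[E]$ under Morita equivalence.
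So $\kappa_B$ is the connective cover of periodic complex $K$--theory.

For (2) it suffices to consider the class of a family $\rho$ over $S^m$. Let $H$
be the Hopf bundle over $S^2$. The module structure is induced by tensor
product, so $[H]\times[\rho]$ is the class of the family $H\boxtimes\rho$ over
$S^2\times S^m$. Its Kasparov class is $[H]\times\kappa[\rho]$. The same holds
with the trivial line bundle in place of $H$, and we subtract.
\end{proof}

\section{Spaces of representations}\label{spaces}

\subsection{A simplicial model}
Let a discrete group $\Lambda$ act on a separable unital $C^*$--algebra $\fM$.
For a proper cocompact $\Lambda$--space $W$, let $B(W)$ be the algebra of
continuous equivariant maps $W\to\fM$. Call a $\Lambda$--simplicial set $X$
\emph{finite} if it has finite stabilizers and finitely many orbits of
non-degenerate simplices. Then $B(X_p)$ is a finite product of algebras
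$\fM^{\Lambda_\sigma}$, one for each orbit of $p$--simplices $\sigma$. Each
$u\in\Delta^p$ defines a map $\iota_u\colon X_p\to|X|$,
$\sigma\mapsto|\sigma,u|$.

\begin{proposition}\label{realize}
For finite $X$, the rule $(\phi,u)\mapsto\phi\circ\iota_u^*$ defines a natural
$U(N)$--equivariant homeomorphism
\[
\big|[p]\mapsto\Hom(B(X_p),M_N(\C))\big|\longrightarrow\Hom(B(|X|),M_N(\C)).
\]
The degeneracies on the left are inclusions of open and closed subsets.
\end{proposition}

\begin{proof}
We describe realizations by cut points, as in \cite{Dr}. Write
$\Delta^p=\{0\le u_1\le\dots\le u_p\le1\}$. Each $x\in|X|$ equals $|\sigma,u|$
for a unique non-degenerate $\sigma$ and interior $u$. Let
$\cut(x)\subset(0,1)$ be the set of coordinates of this $u$. It depends only on
the orbit of $x$. For any interior $u\in\Delta^p$, the map $\iota_u$ is a
bijection from $X_p$ onto $\{x:\cut(x)\subset\{u_1,\dots,u_p\}\}$. The image of
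the degeneracy $s_{i-1}$ corresponds to the points with $u_i\notin\cut(x)$.

The algebra $C(|X|/\Lambda)$ is central in $B(|X|)$. So a homomorphism
$\psi\colon B(|X|)\to M_N(\C)$ has a support $S\subset|X|$, consisting of at
most $N$ orbits. If $S'$ is a finite union of orbits, the restriction
$B(|X|)\to B(S')$ is onto, and its kernel is the closed ideal generated by the
invariant scalar functions vanishing on $S'$. Thus $\psi$ factors through
$B(S')$ exactly when $S\subset S'$, and then does so uniquely.

It follows that, for interior $u$, we can write $\psi=\phi\circ\iota_u^*$
exactly when $\bigcup_{x\in S}\cut(x)\subset\{u_1,\dots,u_p\}$. The homomorphism
$\phi$ is then unique, and it is non-degenerate exactly when these two sets are
equal. Every point of a realization has a unique representative $(\phi,u)$ with
$\phi$ non-degenerate and $u$ interior, so our map is bijective.

The map is continuous and its target is Hausdorff. Its source is compact,
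because each level is compact and there are no non-degenerate simplices above
dimension $N\dim X$. Hence it is a homeomorphism. Finally, a degeneracy exhibits
$B(X_{p-1})$ as a direct factor of $B(X_p)$, and the rank of the image of the
complementary central projection is locally constant.
\end{proof}

\begin{corollary}\label{cells}
\begin{enumerate}
\item On finite $\Lambda$--simplicial sets, the functor $X\mapsto\K(B(|X|))$
takes pushouts along inclusions to homotopy pushouts.
\item The complex $\cR(B(|X|))$ is naturally equivalent to the total complex of
a double complex whose $p$th column is
$\bigoplus_\sigma\cR(\fM^{\Lambda_\sigma})$. Here $\sigma$ ranges over the
orbits of non-degenerate $p$--simplices, and the horizontal differential is the
alternating sum of the face maps.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $C_0(I)\otimes B(|X|)$ is the value of $B$ on a disjoint union of
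copies of $|X|$. So Proposition~\ref{realize} gives
$\mathcal K_{B(|X|)}=|\mathcal K_{B(X_\bullet)}|$. Passing to $U(N)$--orbits of
unital homomorphisms, it also gives $\Rep(B(|X|))=|\Rep(B(X_\bullet))|$. By the
statement about degeneracies, these realizations are homotopy colimits.

The passage from $\mathbf\Gamma$--spaces to spectra preserves homotopy colimits.
In each simplicial degree $\K(B(X_p))$ is a sum over the orbits of $X_p$, so (1)
holds degreewise, and therefore after realization. For (2), group complete the
bisimplicial monoid $\mathrm{Sing}\Rep(B(X_\bullet))$ and normalize.
\end{proof}

\subsection{Virtually abelian groups}\label{va}
Let $A$, $Q$, $q$ and $V$ be as in the introduction, and write $\bar g$ for the
image of $g\in\Gamma$ in $Q$. There is a map $t\colon\Gamma\to\frac1qA$ with
\[
t(gh)=t(g)+\bar g\,t(h),\qquad t(a)=a\quad(a\in A).
\]
Indeed, choose $s\colon\Gamma\to A$ with $s(ag)=a+s(g)$, and let $t(g)$ be the
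average of $s(gh)-\bar g s(h)$ over a set of coset representatives $h$. Any map
$t$ with these properties will do. The rule $g\cdot v=\bar gv+t(g)$ defines a
proper cocompact action of $\Gamma$ on $V$. An element has a fixed point if and
only if it has finite order. For $y\in Q$, the element $t(y)$ is defined modulo
$A$.

Let $A^*=\Hom(A,\Z)\subset V^*$, and let $\Lambda=A^*\rtimes Q$ act on $V^*$ by
$(\lambda,y)\xi=y\xi+\lambda$. Put $e(s)=\exp(2\pi is)$. On the space $\C^Q$,
with basis $(\delta_x)_{x\in Q}$, define
\[
\pi_\xi(g)\delta_x=e(\la\bar gx\xi,t(g)\ra)\delta_{\bar gx},\qquad
D_\lambda\delta_x=e(\la x\lambda,t(x)\ra)\delta_x,\qquad
T_y\delta_x=\delta_{xy^{-1}} .
\]
Then $\pi_\xi$ is the representation induced from the character
$e(\la\xi,-\ra)$ of $A$. The cocycle identity for $t$ gives
\[
D_\lambda\pi_\xi D_\lambda^{-1}=\pi_{\xi+\lambda},\qquad
T_y\pi_\xi T_y^{-1}=\pi_{y\xi},\qquad
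T_yD_\lambda T_y^{-1}=e(\la y\lambda,t(y)\ra)D_{y\lambda}.
\]
So the operators $U_{(\lambda,y)}=D_\lambda T_y$ satisfy
$U_l\pi_\xi U_l^{-1}=\pi_{l\xi}$ and $U_lU_{l'}=\tau(l,l')U_{ll'}$, where
\begin{equation}\label{tau}
\tau\big((\lambda,y),(\lambda',y')\big)=e(\la y\lambda',t(y)\ra).
\end{equation}
Let $\Lambda$ act on $\fM=\End(\C^Q)$ by conjugation with the operators $U_l$.

\begin{proposition}\label{algebra}
The map $f\mapsto(\xi\mapsto\pi_\xi(f))$ is an isomorphism
$C^*(\Gamma)\cong B(V^*)$.
\end{proposition}

\begin{proof}
The direct integral of the $\pi_\xi$ over $V^*/A^*$ is the regular
representation, and $\Gamma$ is amenable, so the map is injective. Its image
contains $C(V^*/\Lambda)$, as the image of $C^*(A)^Q$. By a partition of unity,
it remains to see that $\pi_\xi(C^*\Gamma)=\fM^{\Lambda_\xi}$ for each $\xi$.

By Frobenius reciprocity the commutant of $\pi_\xi$ has dimension
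$|\Lambda_\xi|$. It contains the operators $U_l$ for $l\in\Lambda_\xi$. These
are linearly independent, since $\Lambda_\xi$ embeds in $Q$. So they span the
commutant, and the double commutant theorem applies.
\end{proof}

Choose a $Q$--invariant inner product on $V^*$. The barycentric subdivision of
the Voronoi tessellation of $A^*$ is a finite $k$--dimensional
$\Lambda$--simplicial set $X$ with $|X|=V^*$. We use this $X$ in the next two
sections.

\section{The deformation representation ring}\label{ring}

For a finite subgroup $H<\Lambda$, let $R^\tau(H)$ be the Grothendieck group of
projective representations of $H$ with multiplier $\tau$. With induction and
conjugation, these groups form a covariant coefficient system. We define
$C(\Gamma)$ to be its Bredon chain complex:
\[
C(\Gamma)_p=\bigoplus_\sigma R^\tau(\Lambda_\sigma).
\]
The sum is over the orbits of non-degenerate $p$--simplices of $X$, and the
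differential is the alternating sum of the induction maps to the stabilizers of
faces. As always for Bredon homology, any $\Lambda$--CW structure on $V^*$ gives
the same homology.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $H<\Lambda$ be finite. We have $\tr U_h=0$ for $1\ne h\in H$, so every
irreducible $\tau$--representation $E$ of $H$ occurs in $\C^Q$. Hence the
irreducible representations of $\fM^H$ are the multiplicity spaces
$\Hom_H(E,\C^Q)$. The monoid $\Rep(\fM^H)$ is discrete, with group completion
$R^\tau(H)$.

For $H<H'$ we have $\Hom_H(E,\C^Q)=\Hom_{H'}(\Ind E,\C^Q)$, so restriction along
$\fM^{H'}\subset\fM^H$ corresponds to induction. Now apply
Proposition~\ref{algebra} and Corollary~\ref{cells}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\Bbbk=\Z[1/q,e(1/q^2)]$, and let $\Bbbk^\tau[\Lambda]$ be the twisted group
ring, with basis $(u_l)$. For finite $H<\Lambda$, the map
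\[
R^\tau(H)\otimes\Bbbk\longrightarrow\Bbbk^\tau[H]_H,\qquad
[E]\longmapsto\frac1{|H|}\sum_{h\in H}\tr(u_h^{-1}|E)\,u_h ,
\]
is an isomorphism onto the coinvariants for conjugation, and it turns induction
into inclusion. This is the character theory of the central extension of $H$ by
the $q$th roots of unity, a group of order dividing $q^2$. Consequently
\[
C(\Gamma)\otimes\Bbbk=
\Big(\bigoplus_{l\in\Lambda}C_*(X^l;\Bbbk)\,u_l\Big)_\Lambda .
\]
The fixed set $|X^l|$ is an affine subspace if $l$ has finite order, and is
empty otherwise. Since $q$ is invertible, the complex in parentheses is a
projective $\Bbbk\Lambda$--resolution of the module $L$ spanned by the $u_l$
with $l$ of finite order. Thus
\[
\Rdef_m(\Gamma)\otimes\Bbbk\cong H_m(\Lambda;L)=H_m(A^*;L)_Q .
\]

Write $L=\bigoplus_{y\in Q}L_y$, where $L_y$ is spanned by the $u_{(\lambda,y)}$
with $\lambda\in A^*\cap(1-y)V^*$. Conjugation is given by
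\begin{equation}\label{conjugation}
\begin{aligned}
\mu\cdot u_{(\lambda,y)}&=e(-\la y\mu,t(y)\ra)\,u_{(\lambda+\mu-y\mu,\,y)}
&&(\mu\in A^*),\\
x\cdot u_{(\lambda,y)}&=e(\la x\lambda,t(x)\ra)\,u_{(x\lambda,\,xyx^{-1})}
&&(x\in Q).
\end{aligned}
\end{equation}
So $L_y$ is a sum of copies of the $A^*$--module induced from the character
$\mu\mapsto e(-\la\mu,t(y)\ra)$ of $(A^*)^y$. The copies are indexed by the
torsion subgroup of $A^*/(1-y)A^*$.

Let $\Phi_y$ be the set of $A$--conjugacy classes of lifts of $y$ that have
finite order. The character above is trivial if and only if
$t(y)\in A+(1-y)V$, that is, if and only if $\Phi_y\neq\emptyset$. If it is
non-trivial then $H_*(A^*;L_y)=0$, because $1-\zeta$ is a unit of $\Bbbk$ for
every $q$th root of unity $\zeta\ne1$. If it is trivial, there is a natural
isomorphism
\[
H_m(A^*;L_y)\cong{\textstyle\bigwedge^m}(A^*)^y\otimes(L_y)_{A^*}.
\]

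In the second case, choose for each lift $g$ of finite order a fixed point
$v_g\in\frac1{q^2}A$, for instance the barycenter of the $\la g\ra$--orbit of
$0$. Define
\[
L_y\longrightarrow\Bbbk^{\Phi_y},\qquad
u_{(\lambda,y)}\longmapsto\big(g\mapsto e(-\la\lambda,v_g\ra)\big).
\]
This is well defined, because $\lambda$ vanishes on $V^y$ and is integral on
$A$. We have $t(g)=(1-y)v_g$, and $\bar hv_g+t(h)$ is a fixed point of
$hgh^{-1}$. By \eqref{conjugation}, these maps are therefore $A^*$--invariant
and, taken together, $Q$--equivariant.

The rule $g\mapsto v_g$ identifies $\Phi_y$ with the set of components of the
fixed set of $y$ in $V/A$. That set is a torsor for the Pontryagin dual of the
torsion subgroup of $A^*/(1-y)A^*$, a group of exponent dividing $q$. Fourier
inversion now shows that $(L_y)_{A^*}\to\Bbbk^{\Phi_y}$ is an isomorphism.

The $Q$--orbits in $\coprod_y\Phi_y$ are the conjugacy classes of elements $g$
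of finite order, and the stabilizer of $g$ is the image of $Z_\Gamma(g)$. Hence
\[
\Rdef_m(\Gamma)\otimes\Bbbk\cong\bigoplus_{(g)}
\big({\textstyle\bigwedge^m}(A^*)^{\bar g}\otimes\Bbbk\big)_{Z_\Gamma(g)}
\cong\bigoplus_{(g)}H^m(Z_\Gamma(g);\Bbbk).
\]
The last step uses that $A^{\bar g}$ is normal in $Z_\Gamma(g)$, of index
dividing $q$. Since $\Bbbk$ is free over $\Z[1/q]$, the two sides of the stated
formula are free $\Z[1/q]$--modules of the same finite rank.
\end{proof}

The group $\Rdef_k(\Gamma)\subset C(\Gamma)_k$ is free. So the bound $k$ of
\cite{R1} is optimal exactly when $H^k(Z_\Gamma(g);\Q)\ne0$ for some $g$ of
finite order. For crystallographic groups we can go one degree further. A
\emph{reflection} is a non-trivial isometry fixing a hyperplane.

\begin{proposition}\label{top}
Let $\Gamma$ be crystallographic of dimension $k\ge1$. If $Q$ preserves
orientation, then $\Rdef_k(\Gamma)\cong\Z$, and otherwise $\Rdef_k(\Gamma)=0$.
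The torsion subgroup of $\Rdef_{k-1}(\Gamma)$ is $\Z/2$ if $Q$ contains an
orientation-reversing element but no reflection, and is zero in all other cases.
\end{proposition}

\begin{proof}
We compute $H_k(C(\Gamma)\otimes S)$ for an abelian group $S$. The group
$\Lambda$ acts faithfully, so $k$--simplices have trivial stabilizer. After
orienting $V^*$, a $k$--chain is an $S$--valued function $z$ on the
$k$--simplices with $z(l\sigma)=\det(l)z(\sigma)$.

The stabilizer of a $(k-1)$--simplex is trivial or is generated by a reflection.
In the first case, the cycle condition says that $z$ has equal values on the two
sides. In the second case it says that $z$ vanishes on both sides, because
induction $R^\tau(1)\to R^\tau(\Z/2)$ is the diagonal map $\Z\to\Z^2$. In either
case the values agree, so a cycle is constant.

The group $\Lambda$ contains a reflection if and only if $Q$ does. Thus
$H_k(C(\Gamma)\otimes S)$ is zero if $Q$ contains a reflection, and is
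$\{s\in S:\det(y)s=s\text{ for all }y\in Q\}$ otherwise. Take $S=\Z$ and
$S=\Q/\Z$, and use the universal coefficient theorem.
\end{proof}

\section{Periodicity and the Atiyah--Segal map}\label{period}

\begin{proposition}\label{khom}
If $\Gamma$ is virtually $\Z^k$, then $k$ is a bound for the maps
$\kappa_m\colon\K_m(\Gamma)\to\pi_m\KK(C^*\Gamma,\C)$.
\end{proposition}

\begin{proof}
For a finite $\Lambda$--simplicial set $Y$, let $D(Y)$ be the cofiber of
$\kappa_{B(|Y|)}$. We show that $D(Y)$ has no homotopy above degree $\dim Y-2$.
The case $Y=X$ then gives the result, by Proposition~\ref{algebra}.

We use induction on $p=\dim Y$, and then on the number of orbits of
non-degenerate $p$--simplices. Note that $D(\emptyset)\simeq0$. Write
\[
Y=Y'\cup_{\Lambda/H\times\partial\Delta^p}(\Lambda/H\times\Delta^p).
\]
Then $B(|Y|)$ is the pullback of $B(|Y'|)$ along
$C(\Delta^p,\fM^H)\to C(\partial\Delta^p,\fM^H)$, a surjection with a completely
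positive contractive section. Both $\KK(-,\C)$ and $\K$ take this square to a
homotopy pushout, the latter by Corollary~\ref{cells}(1). So $D(Y')\to D(Y)$ has
the same cofiber as
\[
D(\Lambda/H\times\partial\Delta^p)\longrightarrow D(\Lambda/H\times\Delta^p).
\]
The source has no homotopy above degree $p-3$, by induction. The target has none
above degree $-2$, by homotopy invariance and Lemma~\ref{kappa}(1). Hence the
cofiber has none above degree $p-2$, and the same follows for $D(Y)$.
\end{proof}

The space $V$ is a universal proper $\Gamma$--space. Since $\Gamma$ is amenable,
the Higson--Kasparov theorem \cite{HK} implies that the inflation map
$\KK^\Gamma(\C,B')\to\mathrm{RKK}^\Gamma(V;\C,B')$ is an isomorphism for every
separable $\Gamma$--algebra $B'$; see \cite[\S\S7--8]{MN}. Take $B'=C(W)$, with
$W$ a finite complex and trivial action. The standard identifications of
\cite{Ka} give an isomorphism
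\[
\pi_0\KK(C^*\Gamma,C(W))\xrightarrow{\ \cong\ }
K^0_\Gamma(V\times W)=K^0_Q(V/A\times W).
\]
It is compatible with Bott periodicity, and it sends a family with underlying
bundle $E\to W$ to the equivariant bundle $V\times E$. We define $\alpha_m$ to
be the composite of $\kappa_m$ with the resulting isomorphism
$\pi_m\KK(C^*\Gamma,\C)\cong K_\Gamma^{-m}(V)$. For torsion-free $\Gamma$ it
agrees on spherical families, and hence everywhere, with the map of \cite{R4}.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By \eqref{lawson} and part (1), the least bound for $\beta$ is $d(\Gamma)$. By
Proposition~\ref{khom}, $\alpha_m$ is bijective for large $m$. By
Lemma~\ref{kappa}(2) we have $\alpha_m=\alpha_{m+2}\beta_m$, once the targets
are identified by periodicity. So any bound for $\beta$ is a bound for $\alpha$,
by descending induction on $m$. The same equation shows that any bound for
$\alpha$ is a bound for $\beta$.
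\end{proof}

Since $\K_{-1}(\Gamma)=0$, the sequence \eqref{lawson} also shows that
\begin{equation}\label{degreezero}
\text{if $d(\Gamma)\le2$, then $\alpha_0$ is injective and }
\coker\alpha_0\cong\Rdef_2(\Gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{flat}(1), and of (2) when
$\qcd(\Gamma)\ge k-1$]
For torsion-free $\Gamma$, Theorem~\ref{main}(3) reads
$\Rdef_*(\Gamma)[1/q]\cong H^*(\Gamma;\Z[1/q])$, and these groups are
torsion-free. So $d(\Gamma)\ge\qcd(\Gamma)$, and the preceding proof shows that
$\qcd(\Gamma)$ is a bound for $\alpha[1/q]$. If $M$ is orientable then
$\qcd(\Gamma)=k=d(\Gamma)$. If not, then $d(\Gamma)\le k-1$ by
Proposition~\ref{top}.
\end{proof}

Periodicity also passes to a much larger class of groups. The following
consequence uses only the inequality $d(\Gamma)\le k$.

\begin{corollary}
Let $G$ be a finitely generated group with no non-abelian free subgroup, for
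instance an amenable one. If all subgroups of finite index have first Betti
number at most $b$, then $b$ is a bound for the Bott map of $G$.
\end{corollary}

\begin{proof}
Let $G\to U(n)$ be a representation. By the Tits alternative, the closure of its
image is a compact Lie group whose identity component is a torus. Such a group
is the product of that torus and a finite subgroup, so it has a dense torsion
subgroup. By the Jordan--Schur theorem, it has an abelian subgroup of index at
most $J(n)$, for some increasing function $J$.

Let $N_n$ be the intersection of all subgroups of $G$ of index at most $J(n)$.
Every representation of dimension at most $n$ factors through $G/[N_n,N_n]$,
which is virtually $\Z^k$ with $k\le b$. Hence
$\Rdef_*(G)=\colim_n\Rdef_*(G/[N_n,N_n])$ vanishes above degree $b$.
\end{proof}

\section{Flat manifolds of dimension at most four}\label{low}

Here we complete the proof of Theorem~\ref{flat}(2). Let $k\le4$, and write
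$b_j$ for the Betti numbers of $M$. We may assume $\qcd(\Gamma)\le k-2$, so $M$
is non-orientable and $b_{k-1}=0$. The Euler characteristic of $M$ is zero, so
$\qcd(\Gamma)\ge1$ and $k\in\{3,4\}$. We must show that
$d(\Gamma)\le\qcd(\Gamma)$.

\begin{lemma}
The group $Q$ contains a reflection, and hence $d(\Gamma)\le k-2$.
\end{lemma}

\begin{proof}
Every element of $Q$ has the eigenvalue $1$, because $\Gamma$ is torsion-free.
For $k=3$, any element of determinant $-1$ is therefore a reflection.

For $k=4$ we have $b_1=1+b_2\ge1$, so $V=\R\oplus W$ with $Q$ acting trivially
on $\R$. Since $b_3=0$, the rotation group $\{\det(y)\,y|_W:y\in Q\}$ has no
non-zero fixed vector. It is therefore dihedral or polyhedral. So it contains
half-turns, and no subgroup of index two contains them all. Thus $-y|_W$ is a
half-turn for some $y$ of determinant $-1$, and this $y$ is a reflection.

By Proposition~\ref{top} and Theorem~\ref{main}(3), we conclude that
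$\Rdef_k(\Gamma)=\Rdef_{k-1}(\Gamma)=0$.
\end{proof}

Only the case $k=4$, $b_1=1$, $b_2=0$ remains, and here we must prove
$\Rdef_2(\Gamma)=0$. None of the spaces $\bigwedge^jW$, $j=1,2,3$, contains a
non-zero $Q$--invariant vector. We have $\Gamma=\Gamma'\rtimes\Z$, where
$\Gamma'$ is the fundamental group of a flat $3$--manifold $M'$. Its holonomy
group $Q'$ is normal in $Q$, and $Q/Q'$ is generated by the image of one element
$y$. By \cite[\S3.5]{Wo}, $Q'$ is a cyclic rotation group, or is generated by a
reflection, or is isomorphic to $(\Z/2)^2$.

The first two cases cannot occur. In the first, $\det y=-1$, and $y$ has an
eigenvalue $\pm1$ on the odd-dimensional space $W^{Q'}$. This gives an invariant
vector in $W$ or in $\bigwedge^2W=W\otimes\det$. In the second, $y$ fixes either
a non-zero vector or the area element of the plane $W^{Q'}$. So
$Q'\cong(\Z/2)^2$.

\subsection{The case where $M'$ is orientable}
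Then $M'$ is the Hantzsche--Wendt manifold, and
\[
\Gamma'=\la a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\ra .
\]
The translation subgroup has basis $a^2,b^2,(ab)^2$, and every automorphism
permutes these elements up to inversion. Identify $SU(2)$ with the unit
quaternions, and define representations $\rho_\theta$ by $a\mapsto\mathbf j$,
$b\mapsto\exp(\theta\mathbf i)$. Then $\rho_{\pi/2}$ is the only irreducible
representation sending all three basis elements to $-1$. Its isomorphism class
is therefore invariant under all automorphisms, so it extends to $\Gamma$. Let
$E$ be the resulting flat bundle over $M$.

We claim that $c_2(E)\neq0$. This class is, up to sign, the Bockstein of the
Cheeger--Simons class $\hat c_2(E)\in H^3(M;\R/\Z)$ \cite{CS}. The Bockstein is
injective, since $b_3=0$. So it suffices to show that $\hat c_2(\rho_{\pi/2})$
is non-zero on $M'$.

The class $\hat c_2$ is constant along paths of flat bundles \cite{CS}, and
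$\rho_0=\ell\oplus\ell^{-1}$ for a character $\ell$ of order four. The product
formula gives $\la\hat c_2(\rho_0),[M']\ra=\pm\lk(u,u)$. Here $u=c_1(\ell)$, and
$\lk$ is the linking form on $H^2(M';\Z)\cong(\Z/4)^2$.

The automorphism $\sigma\colon a\mapsto b\mapsto(ab)^{-1}$ has order three, so
it preserves $\lk$. It satisfies $1+\sigma+\sigma^2=0$ on $H^2(M';\Z)$. Hence
$u,\sigma u$ is a basis and $\lk(u,u)=-2\lk(u,\sigma u)$. Non-degeneracy forces
$\lk(u,\sigma u)$ to have order four, so $\lk(u,u)=1/2$. This proves the claim.

On a $4$--complex, a class in $K^0$ is determined by its rank, $c_1$ and $c_2$.
All line bundles on $M$ are flat, because $H^2(M;\Z)$ is finite. Also
$H^4(M;\Z)=\Z/2$, so the only non-zero class of rank zero with $c_1=0$ is
$[E]-[\det E]-1$. Thus $\alpha_0$ is onto, and $\Rdef_2(\Gamma)=0$ by
\eqref{degreezero}.

\subsection{The case where $M'$ is non-orientable}
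We use a theorem of Rossetti and Szczepa\'nski \cite{RS}: if a closed flat
$n$--manifold has holonomy group $(\Z/2)^{n-1}$, then that group is diagonal in
some basis of the translation lattice.

Apply this first to $M'$. The group $Q'$ is generated by two reflections
$r_1,r_2$, with a common fixed line in $W$. Translation along this line, modulo
the lattice, defines a homomorphism $Q'\to\Z/2$ that is invariant under
conjugation by $Q$. It is non-trivial on $r_1r_2$, since $\Gamma'$ is
torsion-free, so it distinguishes $r_1$ from $r_2$. Therefore $Q$ centralizes
$Q'$ and acts diagonally on $W$. As there are no invariants in $\bigwedge^jW$
for $j>0$, the group $Q$ consists of all eight sign changes.

Now apply the theorem to $M$. The lattice $A$ has a basis $e_0,\dots,e_3$ such
that $Q$ is generated by the reflections $y_1,y_2,y_3$ in $e_1,e_2,e_3$. After
moving the origin, $t$ takes values in $\frac12A$. Write
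$2t(y_i)=\sum_ja_{ij}e_j$ with $a_{ij}\in\F_2$. Since $\Gamma$ is torsion-free,
\begin{equation}\label{tf}
\text{for each non-empty $J\subset\{1,2,3\}$ there is $j\in\{0,\dots,3\}\setminus J$ with }
\textstyle\sum_{i\in J}a_{ij}=1 .
\end{equation}

We have $V^*/\Lambda=S^1\times[0,\frac12]^3$. For $\epsilon\in\{0,1\}$, the face
$F_{i,\epsilon}=\{\xi_i=\epsilon/2\}$ of the cube is fixed by the reflection
$l=(\epsilon e_i^*,y_i)$. Join two adjacent faces if their operators $U_l$
commute. By \eqref{tau}, for $i\neq j$ the faces $F_{i,\epsilon}$ and
$F_{j,\epsilon'}$ are joined exactly when $\epsilon a_{ji}+\epsilon'a_{ij}=0$.

This graph is connected. Indeed, the faces $F_{i,0}$ lie in one component. Let
$J$ be the set of $i$ for which $F_{i,1}$ lies outside it. Take $i\in J$, and
write $\{1,2,3\}=\{i,j,j'\}$. Then $a_{ji}=a_{j'i}=1$. So \eqref{tf}, applied to
$\{j,j'\}$ and to $\{1,2,3\}$, gives $a_{i0}=0$. If moreover $j\notin J$, then
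$a_{ji}+a_{ij}=1$, so $a_{ij}=0$. This contradicts \eqref{tf} for the set $J$,
unless $J$ is empty.

Give $S^1$ one vertex and one edge, and use the product cell structure. Let $z$
be a $3$--cycle in $C(\Gamma)\otimes\F_2$. Its coefficient on $S^1\times F$ is a
pair $z_F\in R^\tau(\Z/2)\otimes\F_2=\F_2^2$. If $F$ and $F'$ are joined, the
stabilizer of their common edge has four one-dimensional
$\tau$--representations. The cycle condition on $S^1\times(F\cap F')$ then says
that the four entries of $z_F$ and $z_{F'}$ are equal.

By connectedness all twelve entries are equal. Subtracting a multiple of the
boundary of the $4$--cell, we may assume that they vanish. Then $z$ is a
multiple of the cell $\{*\}\times[0,\frac12]^3$, whose boundary is non-zero, so
$z=0$. Thus $H_3(C(\Gamma)\otimes\F_2)=0$, and $\Rdef_2(\Gamma)$ has no
$2$--torsion. It is a finite $2$--group by Theorem~\ref{main}(3), so it is zero.
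This finishes the proof of Theorem~\ref{flat}(2).\qed

\section{Examples}\label{examples}

Let $\chi_n\colon G_n\to\{\pm1\}$ send $s_n$ to $-1$ and the other generators to
$1$. Then $G_1=\Z$ and $G_n=\la s_n\ra\rtimes_{\chi_{n-1}}G_{n-1}$, so $G_n$ is
torsion-free. It is crystallographic, with translation subgroup
$\la s_1^2,\dots,s_{n-1}^2,s_n\ra$. Its point group consists of all sign changes
of the last $n-1$ coordinates. Hence $H^*(G_n;\Q)\cong H^*(S^1;\Q)$. By
Theorem~\ref{main}(3), the group $\Rdef_m(G_n)$ has rank one for $m=0,1$ and
rank zero otherwise, and its torsion subgroup is a finite $2$--group.

\begin{proposition}\label{recursion}
For $n\ge3$, let $\nu$ be the endomorphism of $\cR(G_{n-2})$ induced by
$\rho\mapsto\rho\oplus(\chi_{n-2}\otimes\rho)$. Then
\[
\cR(G_n)\simeq\cR(G_{n-1})\oplus\Cone(\nu).
\]
\end{proposition}

\begin{proof}
Let $G$ be a countable group with a surjection $\chi\colon G\to\Z/2$, with
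kernel $G^0$. We apply Section~\ref{spaces} with $\Lambda=\Z/2$ acting by
translation on $\fM=C(G/G^0)\rtimes G$. For a compact $\Z/2$--space $W$ we have
$B(W)=C(W)\rtimes G$. Its finite-dimensional representations are the finitely
supported $G$--equivariant families of finite-dimensional Hilbert spaces over
$W$. So in Corollary~\ref{cells}(2), a fixed simplex contributes $\cR(G)$ and a
free orbit contributes $\cR(G^0)$. A face map from a free orbit to a fixed
simplex is induction.

For the unit circle with complex conjugation, $B(S^1)=C^*(\Z\rtimes_\chi G)$.
Let $Y'$ be the simplicial structure with two edges from $1$ to $-1$. It gives
\begin{equation}\label{step}
\cR(\Z\rtimes_\chi G)\simeq\Cone\big(\cR(G^0)\xrightarrow{(-\Ind,\,\Ind)}
\cR(G)^2\big)\simeq\cR(G)\oplus\Cone(\Ind_{G^0}^G).
\end{equation}
Apply this to $G_{n-1}$ and $\chi_{n-1}$. From now on let $G=G_{n-2}$ and
$\chi=\chi_{n-2}$. It remains to identify the cone of induction from
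$\la s_{n-1}^2\ra\rtimes G$ to $\la s_{n-1}\ra\rtimes G$.

In terms of equivariant families, this induction is pullback along the double
cover $S^1\to S^1$. Let $Y\to Y'$ be the corresponding simplicial covering, so
$Y$ has four edges, running from $\pm1$ to $\pm i$. Pullback commutes with the
simplicial operators, and so it gives a map between the double complexes of $Y'$
and $Y$. This map sends:
\begin{itemize}
\item $\cR(G)$ at the vertex $1$ diagonally to the copies of $\cR(G)$ at $1$ and
$-1$;
\item $\cR(G)$ at the vertex $-1$, by restriction, to $\cR(G^0)$ at the orbit
$\pm i$;
\item $\cR(G^0)$ on the edges of $Y'$ isomorphically to the copy of $\cR(G^0)$
on each of the two orbits of edges of $Y$.
\end{itemize}
In the mapping cone, consider the subcomplex supported on the vertex $-1$ of
$Y'$, the vertices $1,\pm i$ of $Y$, and the edges of $Y$ that start at $1$. The
quotient by this subcomplex is the cone of an isomorphism. The subcomplex itself
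is the cone of
\[
\cR(G)\oplus\cR(G^0)\longrightarrow\cR(G)\oplus\cR(G^0),\qquad
(x,y)\longmapsto(-\Ind y,\ \Res x+y).
\]
Cancelling the two copies of $\cR(G^0)$ leaves the cone of
$\Ind\circ\Res=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gn}]
By Proposition~\ref{recursion}, $\Rdef_m(G_n)\cong\Rdef_m(G_{n-1})\oplus P_m$,
where
\[
0\to\coker\big(\nu\,|\,\Rdef_m(G_{n-2})\big)\to P_m\to
\ker\big(\nu\,|\,\Rdef_{m-1}(G_{n-2})\big)\to0
\]
is exact. Comparing ranks shows that $P_m$ is finite, so the kernel of $\nu$ is
torsion. Since $\nu^2=2\nu$, the map $\nu$ is nilpotent on the torsion subgroup.
So $\nu$ has non-zero kernel in exactly those degrees where there is torsion.

Let $h_n$ be the top degree in which $\Rdef_*(G_n)$ has torsion. We have
$\Rdef_*(\Z)=H_*(S^1)$, and induction from $2\Z$ to $\Z$ is the transfer for the
double cover of the circle. It is multiplication by $2$ in degree $0$ and an
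isomorphism in degree $1$. So \eqref{step} gives $h_2=0$. The character $\chi_1$
can be deformed to the trivial one, so $\nu=2$ on $\Rdef_*(G_1)$, and $h_3=1$.

For $n\ge4$, the group $P_m$ is non-zero for $m=h_{n-2}+1$ and zero for larger
$m$. Thus $h_n=\max(h_{n-1},h_{n-2}+1)$, which gives
$h_n=\lfloor(n-1)/2\rfloor$. For $n\ge3$ we conclude that
$d(G_n)=\max(1,h_n)=h_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}(3)]
Let $M_5$ be the flat manifold with fundamental group $G_5$. Since $d(G_5)=2$,
we have $\K_m(G_5)\cong K^{-m}(M_5)$ for $m>0$. By \eqref{degreezero},
$\alpha_0$ is injective but not onto. Both $\K_0(G_5)$ and $K^0(M_5)$ are the
direct sum of a finite group and a copy of $\Z$ generated by the unit. So the
torsion subgroup of $\K_0(G_5)$ is strictly smaller than that of $K^0(M_5)$.

Now let $j=k-5\ge0$ and $M=M_5\times(S^1)^j$. Its fundamental group
$\Gamma=G_5\times\Z^j$ has $\qcd(\Gamma)=j+1$. Lawson's product formula
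$\K(G\times H)\simeq\K(G)\wedge_{\ku}\K(H)$ and the equivalence
$\K(\Z)\simeq\ku\vee\Sigma\ku$ \cite{L1} give the first isomorphism below. The
second is the K\"unneth formula.
\[
\K_j(\Gamma)\cong\bigoplus_{m=0}^j\K_m(G_5)^{\binom jm},\qquad
K^{-j}(M)\cong\bigoplus_{m=0}^jK^{-m}(M_5)^{\binom jm}.
\]
The torsion subgroups of these two groups have different orders, although
$j>\qcd(\Gamma)-2$.
\end{proof}

\end{document}
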